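# Distribution functions and monotonicity in the John–Nirenberg space $JN_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dafni, Hytönen, Korte and Yue proved that $L^p\subsetneq JN_p\subsetneq L^{p,\infty}$, that $JN_p$ is incomparable with the intermediate Lorentz spaces, and that monotone $JN_p$ functions of one variable lie in $L^p$. We prove optimal forms of these statements. Every weak $L^p$ function on a cube has a rearrangement in $JN_p$, while on $\mathbb R^d$ there is exactly one further obstruction. On the line we compute the infimum of the $JN_p$ norm over all rearrangements of a nonnegative function, and we find the best constant in the one-sided John–Nirenberg inequality for $JN_p$. We extend the monotonicity theorem to all dimensions and to $N$ monotone pieces, with the sharp factor $(\log 2N)^{1/p}$. As an application, the strong Hardy–Littlewood–Sobolev inequality holds with $JN_p$ in place of $L^p$.

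## 1. Introduction

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and functions are real-valued. Cubes and boxes are open and have sides parallel to the axes. Implicit constants depend only on the dimension $d$ and the exponents. Write $\langle f\rangle_E$ for the mean of $f$ on $E$, and set
$$\operatorname{osc}(f,Q)=\big\langle|f-\langle f\rangle_Q|\big\rangle_Q,\qquad w_f(Q)=|Q|\operatorname{osc}(f,Q)^p .$$
For an open set $U\subset\mathbb R^d$, the space $JN_p(U)$ is defined by the finiteness of
$$\|f\|_{JN_p(U)}^p=\sup\sum_i w_f(Q_i),$$
where the supremum is over finite families of disjoint cubes in $U$.

Let $f^*$ be the decreasing rearrangement of $|f|$. The Lorentz quasinorms are
$$\|f\|_{p,q}^q=\int_0^\infty\big(t^{1/p}f^*(t)\big)^q\frac{dt}t,\qquad \|f\|_{p,\infty}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/p}.$$
We write $f\sim g$ if $|f^{-1}(B)|=|g^{-1}(B)|$ for all Borel sets $B\subset\mathbb R\setminus\{0\}$. For two functions on the same cube this is ordinary equimeasurability.

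### 1.1. Previously known results

John and Nirenberg [7] proved that $JN_p\subset L^{p,\infty}$ on cubes, and the inclusion is strict [1]. Dafni, Hytönen, Korte and Yue [5, Theorem 1.1] proved the following on an interval:

* $JN_p\ne L^p$;
* $JN_p$ is incomparable with $L^{p,q}$ for $p<q<\infty$;
* monotone functions in $JN_p$ belong to $L^p$.

They also lifted their example to cubes. It follows that decreasing rearrangement does not preserve $JN_p$ [3].

Takala [14] constructed further examples of the same type. He also proved that every $f\in JN_p(\mathbb R^d)$ is a constant plus a function in $L^{p,\infty}(\mathbb R^d)$. After subtracting this constant, $|Q|^{1/p}\langle|f|\rangle_Q$ tends to zero for small and for large cubes, by Korte and Takala [10]. Milman [12] showed that the weaker Garsia–Rodemich condition characterizes $L^{p,\infty}$. Most recently, Dafni, Gibara and Takala [4] proved that the Hardy–Littlewood maximal operator does not preserve $JN_p$.

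For BMO, the rearrangement-invariant hull was found in [2], and the sharp one-dimensional John–Nirenberg constants in [9, 11]. To my knowledge, the corresponding problems for $JN_p$ have not been solved before.

### 1.2. New results

The first theorem determines all distribution functions that occur in $JN_p$.

**Theorem A.**

(a) *Let $Q_0\subset\mathbb R^d$ be a cube and $g\in L^1(Q_0)$. Then*
$$\|g-\langle g\rangle_{Q_0}\|_{p,\infty}\lesssim\inf_{f\sim g}\|f\|_{JN_p(Q_0)}\le 4p'\,\|g-\langle g\rangle_{Q_0}\|_{p,\infty}.$$

(b) *Let $g\in L^{p,\infty}(\mathbb R^d)$. There is $f\sim g$ in $JN_p(\mathbb R^d)$ if and only if*
$$\lim_{\lambda\to0^+}\lambda^p|\{|g|>\lambda\}|=0.\tag{V}$$

**Corollary.** *Let $X$ be any set of measurable functions on a cube that is closed under $\sim$. Then*
$$JN_p\subset X\iff L^{p,\infty}\subset X,\qquad\qquad X\subset JN_p\iff X\subset L^p .$$
*In particular, $JN_p$ is incomparable with every such $X$ satisfying $L^p\subsetneq X\subsetneq L^{p,\infty}$.*

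The first equivalence follows from Theorem A(a). The second is implicit in [5]: rearrange a given function into a monotone function of $x_1$ and apply the monotonicity theorem (or Theorem C below).

In dimension one we obtain exact values. For $g$ locally integrable on $[0,\infty)$, put
$$A(g)=\sup_{t>0}\,t^{1/p}\operatorname{osc}(g,(0,t)).$$

**Theorem B.**

(a) *If $0\le g\in L^{p,\infty}(\mathbb R)$ satisfies* (V), *then*
$$\inf_{f\sim g}\|f\|_{JN_p(\mathbb R)}=A(g^*).$$

(b) *For every bounded interval $I$, every $f\in JN_p(I)$ and every $\lambda>0$,*
$$\lambda\,\big|\{x\in I:f(x)-\langle f\rangle_I>\lambda\}\big|^{1/p}\le C_p\|f\|_{JN_p(I)},\qquad C_p=\frac{p^p}{2(p-1)^{p-1}}.$$
*The constant $C_p$ is the best possible.*

The best constant in the two-sided inequality therefore lies between $C_p$ and $2^{1/p}C_p$, and is asymptotic to $ep/2$ as $p\to\infty$. We do not determine it exactly.

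Call a function on a box *coordinatewise monotone* if, after reflecting some of the coordinates, it is nonincreasing in every variable.

**Theorem C.** *Let $Q_0\subset\mathbb R^d$ be a cube and $f\in JN_p(Q_0)$.*

(a) *Suppose that $Q_0$ is, up to a null set, a union of $N$ boxes on each of which $f$ is coordinatewise monotone. Then for $p\le q<\infty$,*
$$\|f-\langle f\rangle_{Q_0}\|_{p,q}\lesssim(\log 2N)^{1/q}\,\|f\|_{JN_p(Q_0)}.$$

(b) *Suppose that $d=1$ and that each of the sets $\{f>\lambda\}$ and $\{f<\lambda\}$, $\lambda\in\mathbb R$, is a union of at most $N$ intervals up to a null set. Then*
$$\|f-\langle f\rangle_{Q_0}\|_p\lesssim N^{1/p}\,\|f\|_{JN_p(Q_0)}.$$

*In both parts the order of growth in $N$ is optimal, for all admissible $d,p,q$.*

The monotonicity theorem of [5] is the case $d=N=1$, $q=p$.

Our methods also give information that distribution functions cannot detect. Let $\mathcal I_\alpha f(x)=\int|x-y|^{\alpha-d}f(y)\,dy$.

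**Theorem D.**

(a) *Let $0<\alpha<d/p$, $1/q=1/p-\alpha/d$ and $r>p$. Then for $f\in JN_p(\mathbb R^d)\cap L^{p,\infty}(\mathbb R^d)$,*
$$\|\mathcal I_\alpha f\|_{q,r}\lesssim\|f\|_{JN_p(\mathbb R^d)}.$$
*In particular, $\mathcal I_\alpha f\in L^q$. For $d=1$ the estimate fails at $r=p$.*

(b) *There is a compactly supported $f\in JN_p(\mathbb R)$ whose Hilbert transform is not in $JN_p(\mathbb R)$.*

By [14], the assumption $f\in L^{p,\infty}$ in (a) only fixes the additive constant. Note that $\mathcal I_\alpha$ does not map $L^{p,\infty}$ into $L^q$.

### 1.3. Tools

We quote three results.

* **(K1)** [7, Lemma 3]. On any cube $Q$, $\|f-\langle f\rangle_Q\|_{p,\infty}\lesssim\|f\|_{JN_p(Q)}$.
* **(K2)** [5, Proposition 4.1]. If $f(x)=u(x_1)$ on $(0,1)^d$, then $\|f\|_{JN_p((0,1)^d)}\le\|u\|_{JN_p((0,1))}$.
* **(K3)** The rising sun lemma ([8]; see also [11, Lemma 2.1]). If $f\in L^1(I)$ and $\langle f\rangle_I\le\lambda$, there are at most countably many disjoint intervals $I_j\subset I$ with $\langle f\rangle_{I_j}=\lambda$, such that $f\le\lambda$ a.e. outside their union.

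We also use some elementary facts. The quantity $\|f\|_{JN_p(U)}^p$ is superadditive over disjoint open sets $U$. The functional $\operatorname{osc}(\cdot,Q)$ is a seminorm, and $\operatorname{osc}(f,Q)\le2\langle|f-c|\rangle_Q$ for every constant $c$. Moreover, $\int_E|f|\le p'|E|^{1/p'}\|f\|_{p,\infty}$. Hence
$$\|f\|_{JN_p}\le2\|f\|_p,\qquad w_{|f|}\le2^pw_f,\qquad w_f(Q)^{1/p}\le2p'\|f\|_{p,\infty}.\tag{1.1}$$
Likewise, $A$ is a seminorm with $A(g)\le2\|g\|_p$ and $A(g)\le2p'\|g\|_{p,\infty}$.

Finally, truncation does not increase oscillation:
$$\operatorname{osc}((f-v)_+,Q)\le\operatorname{osc}(f,Q)\qquad(v\in\mathbb R).\tag{1.2}$$
Indeed, $h=\max(f,v)$ satisfies $\langle h\rangle_Q\ge\max(\langle f\rangle_Q,v)$, so $(h-\langle h\rangle_Q)_+\le(f-\langle f\rangle_Q)_+$. The two oscillations are twice the means of these two functions.

## 2. The basic construction

**Proposition 2.1.** *Let $g\in L^{p,\infty}(0,\infty)$ be nonnegative and nonincreasing, with $g=0$ on $[T,\infty)$. For every $\varepsilon>0$ there is $f\sim g$ on $\mathbb R$, vanishing outside $(0,T)$, such that $\|f\|_{JN_p(\mathbb R)}\le A(g)+\varepsilon$.*

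The partition into cells used below is the homogenization device of Stolyarov and Zatitskiy [13] for BMO. The principle that an interval pays for its oscillation by covering later generations goes back to the packing argument in [5].

*Proof.* Fix $\eta>0$.

**Step 1: discretization.** Choose $T=t_0>t_1>\cdots\to0$ and put $v_k=g(t_k)$ and $v_{-1}=0$. Let
$$\gamma=\sum_{k\ge0}v_k1_{(t_{k+1},t_k]},$$
so that $0\le\gamma\le g$. The function $g$ is bounded and monotone on each $[2^{-j-1}T,2^{-j}T]$. Partitioning each of these intervals finely enough, we may assume $\|g-\gamma\|_p\le\eta$. Then $A(\gamma)\le A(g)+2\eta$.

**Step 2: nested sets.** Cut $(0,1)$ at the points $\frac12(1+\eta)^{-j}$ and $1-\frac12(1+\eta)^{-j}$, $j\ge0$. Transfer this partition affinely to any bounded open interval $I$, and call the resulting open intervals the *cells* of $I$. Each cell $P$ satisfies
$$|P|=\eta\operatorname{dist}(P,\partial I).\tag{2.1}$$

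The only interval of generation $0$ is $(0,T)$. In each cell $P$ of each interval of generation $k$, take the concentric open interval of length $(t_{k+1}/t_k)|P|$. These are the intervals of generation $k+1$.

Let $E_k$ be the union of the intervals of generation $k$. Then $E_{k+1}\subset E_k$ and $|E_k|=t_k$. Define $\phi$ almost everywhere by
$$\phi=v_k\ \text{ on }E_k\setminus E_{k+1},\qquad \phi=0\ \text{ outside }E_0.$$

Let $U$ be any union of cells of intervals of generation $k$, and put $m=|U|/t_k$. Passing from generation $j$ to $j+1$ retains the fraction $t_{j+1}/t_j$ of every cell. Hence
$$|U\cap E_j|=mt_j\qquad(j\ge k).\tag{2.2}$$
If $m>0$, it follows that
$$(\phi-v_{k-1})1_U\ \sim\ \big(\gamma(\cdot/m)-v_{k-1}\big)_+ .\tag{2.3}$$

**Step 3: one interval.** Let $J\subset\mathbb R$ be a bounded open interval. Let $k\ge0$ be the least index with $J\not\subset E_k$, which exists because $t_k\to0$. Then $\phi=v_{k-1}$ on $J\setminus E_k$.

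Among the cells of the intervals of generation $k$, let $U_J$ be the union of those contained in $J$. Let $V_J$ be the union of those that meet $J$ without being contained in it. Put $m_J=|U_J|/t_k$.

Suppose that an interval $I$ of generation $k$ meets $J$. Since $J\not\subset I$, the interval $J\cap I$ shares an endpoint with $I$. So at most one cell $P$ of $I$ belongs to $V_J$, and all cells between that endpoint and $P$ belong to $U_J$. By (2.1), $|P|\le\eta|U_J\cap I|$. Therefore
$$|V_J|\le\eta|U_J|.$$

Almost everywhere on $J$ we have $\phi-v_{k-1}=h_1+h_2$, where
$$h_1=(\phi-v_{k-1})1_{U_J},\qquad h_2=(\phi-v_{k-1})1_{V_J}.$$
If $m_J=0$, then $w_\phi(J)=0$. Otherwise, by (2.3), $h_1$ on $J$ is equimeasurable with $(\gamma(\cdot/m_J)-v_{k-1})_+$ on $(0,|J|)$. By (1.2),
$$|J|^{1/p}\operatorname{osc}(h_1,J)\le|J|^{1/p}\operatorname{osc}\big(\gamma,(0,|J|/m_J)\big)\le m_J^{1/p}A(\gamma).$$
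Applying (2.3) to $V_J$ gives $\|h_2\|_{p,\infty}\le(\eta m_J)^{1/p}\|g\|_{p,\infty}$. With (1.1) we obtain
$$w_\phi(J)\le m_J\Big(A(\gamma)+2p'\eta^{1/p}\|g\|_{p,\infty}\Big)^p.\tag{2.4}$$

**Step 4: packing.** Let $J_1,\dots,J_n$ be disjoint intervals. The sets $U_{J_i}\subset J_i$ are disjoint, so for large $j$ formula (2.2) gives
$$\sum_i m_{J_i}=\sum_i\frac{|U_{J_i}\cap E_j|}{t_j}\le1.$$
By (2.4), $\|\phi\|_{JN_p(\mathbb R)}\le A(\gamma)+2p'\eta^{1/p}\|g\|_{p,\infty}$.

**Step 5: the exact distribution.** Let $S_k=E_k\setminus E_{k+1}$. The map
$$\theta_k(x)=t_{k+1}+|S_k\cap(0,x)|$$
sends Lebesgue measure on $S_k$ to Lebesgue measure on $(t_{k+1},t_k)$. Put $f=g\circ\theta_k$ on $S_k$, and $f=0$ elsewhere. Then $f\sim g$ and $\|f-\phi\|_p=\|g-\gamma\|_p\le\eta$. Hence
$$\|f\|_{JN_p(\mathbb R)}\le A(g)+4\eta+2p'\eta^{1/p}\|g\|_{p,\infty}.$$
Take $\eta$ small. ∎

## 3. Proof of Theorem A

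**Lemma 3.1.** *Let $g\in L^{p,\infty}$, let $Q_0$ be a cube with $|\{g\ne0\}|\le|Q_0|$, and let $0<\varepsilon<1$. There is $f\sim g$, vanishing outside $Q_0$, with*
$$\|f\|_{JN_p(Q_0)}\le(4p'+\varepsilon)\|g\|_{p,\infty},\qquad\|f\|_{JN_p(\mathbb R^d)}\lesssim\|g\|_{p,\infty}.$$

*Proof.* By scaling, assume $Q_0=(0,1)^d$ and $\|g\|_{p,\infty}=1$. Apply Proposition 2.1 to $(g_+)^*$ and $(g_-)^*$, translate the resulting functions into disjoint subintervals of $(0,1)$, and subtract. This gives $u\sim g$ on $(0,1)$ with $JN_p$ norm at most $4p'+\varepsilon$. Put $f(x)=u(x_1)1_{Q_0}(x)$. The first estimate follows from (K2).

For the second, it remains to consider disjoint cubes $Q$ that meet both $Q_0$ and $\partial Q_0$. Those of side length greater than $1$ contribute at most
$$2^p\sum_Q\Big(\int_Q|f|\Big)^p\le2^p\|f\|_1^p\lesssim1.$$
If $Q$ has side length $\ell\le1$, then $\int_Q|f|\le p'\ell^{d-1+1/p'}$, and so $w_f(Q)\le(2p')^p\ell^{d-1}$. Such a cube meets one of the $2d$ hyperplanes containing the faces of $Q_0$. The sections by any one hyperplane are disjoint and lie in a $(d-1)$-dimensional cube of side $3$. Thus $\sum\ell^{d-1}\le2d\cdot3^{d-1}$. ∎

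**Part (a)** follows from (K1) and from Lemma 3.1 applied to $g-\langle g\rangle_{Q_0}$.

**Sufficiency in (b).** Condition (V) implies
$$\|g1_{\{|g|\le\delta\}}\|_{p,\infty}\to0\qquad(\delta\to0).\tag{3.1}$$
Choose $\infty=\delta_0>\delta_1>\cdots\to0$ such that $g_j=g1_{\{\delta_{j+1}<|g|\le\delta_j\}}$ satisfies $\|g_j\|_{p,\infty}\le2^{-j}\|g\|_{p,\infty}$. Each set $\{g_j\neq0\}$ has finite measure. Lemma 3.1 gives functions $f_j\sim g_j$ supported in pairwise disjoint cubes, which we may place as we like. Then $f=\sum_jf_j\sim g$, the series converges in $L^1_{\rm loc}$, and
$$\|f\|_{JN_p(\mathbb R^d)}\le\sum_j\|f_j\|_{JN_p(\mathbb R^d)}\lesssim\|g\|_{p,\infty}.\tag{3.2}$$

**Necessity in (b).** Let $f\in JN_p(\mathbb R^d)\cap L^{p,\infty}$ and $\varepsilon>0$. Choose finitely many disjoint cubes with $\sum_i w_f(Q_i)>\|f\|_{JN_p(\mathbb R^d)}^p-\varepsilon$. They lie in some $(-R,R)^d$. By superadditivity, $\|f\|_{JN_p(U)}^p\le\varepsilon$ for each of the $2d$ half-spaces $U=\{\pm x_i>R\}$.

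Exhaust $U$ by an increasing sequence of cubes. The means of $f$ on these cubes tend to $0$, because $f\in L^{p,\infty}$. Hence (K1) gives $\lambda^p|\{x\in U:|f|>\lambda\}|\lesssim\varepsilon$ for every $\lambda>0$. Consequently
$$\lambda^p|\{|f|>\lambda\}|\le\lambda^p(2R)^d+C\varepsilon .$$
Let $\lambda\to0$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem B

The lower bound adapts Klemes's argument for BMO [8].

**Lemma 4.1.** *Let $I$ be a bounded interval, $f\in JN_p(I)$, and let $f^\downarrow\sim f$ be nonincreasing on $(0,|I|)$. Then*
$$t^{1/p}\operatorname{osc}(f^\downarrow,(0,t))\le\|f\|_{JN_p(I)}\qquad(0<t\le|I|).$$

*Proof.* We may assume that $f^\downarrow$ is not constant on $(0,t)$. Put $\lambda=\langle f^\downarrow\rangle_{(0,t)}\ge\langle f\rangle_I$. Then $f^\downarrow<\lambda$ on $(t,|I|)$.

Take the intervals $I_j$ from (K3), and let $s=\sum_j|I_j|$. If $s>t$, then
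$$\lambda=\langle f\rangle_{\bigcup I_j}\le\langle f^\downarrow\rangle_{(0,s)}<\lambda,$$
which is impossible. So $s\le t$, and Hölder's inequality gives
$$\int_0^t|f^\downarrow-\lambda|=2\int_I(f-\lambda)_+=\sum_j\int_{I_j}|f-\langle f\rangle_{I_j}|\le\|f\|_{JN_p(I)}\,t^{1/p'}.\qquad∎$$

**Part (a).** If $f\sim g$, apply Lemma 4.1 on $(-n,n)$. The rearrangements of these restrictions increase to $g^*$, and hence converge in $L^1(0,t)$ for every $t$. This gives $A(g^*)\le\|f\|_{JN_p(\mathbb R)}$.

Conversely, let $\delta>0$ and $T=|\{g>\delta\}|$. By Proposition 2.1 and (1.2), there is $f_1\sim(g-\delta)_+$ supported in $(0,T)$ with $\|f_1\|_{JN_p(\mathbb R)}\le A(g^*)+\delta$. By (3.2), there is $f_2\sim g1_{\{g\le\delta\}}$ supported outside $(0,T)$ with
$$\|f_2\|_{JN_p(\mathbb R)}\lesssim\|g1_{\{g\le\delta\}}\|_{p,\infty}.$$
Then $f=f_1+\delta1_{(0,T)}+f_2\sim g$, and
$$\|f\|_{JN_p(\mathbb R)}\le A(g^*)+\delta+2\delta T^{1/p}+C\|g1_{\{g\le\delta\}}\|_{p,\infty}.$$
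By (V) and (3.1), the right side tends to $A(g^*)$ as $\delta\to0$.

**Part (b): the inequality.** If $g$ is nonincreasing and $G(t)=\langle g\rangle_{(0,t)}$, then
$$t\operatorname{osc}(g,(0,t))=2\int_0^t(g-G(t))_+=2\sup_{0<s<t}s\,\big(G(s)-G(t)\big).\tag{4.1}$$

Normalize $\langle f\rangle_I=0$ and $\|f\|_{JN_p(I)}=1$. Take $g=f^\downarrow$, and extend $G$ by $G(t)=G(|I|)=0$ for $t>|I|$. Lemma 4.1 and (4.1) give
$$G(s)-G(t)\le\frac{t^{1/p'}}{2s}\qquad(0<s<t<\infty).$$
We iterate with $t=as$, as in Korenovskii's treatment of BMO [9], choosing $a=(p')^p$. This yields
$$G(s)\le\frac{a^{1/p'}}2\,s^{-1/p}\sum_{j\ge0}a^{-j/p}=\frac p2(p')^{p-1}s^{-1/p}=C_ps^{-1/p}.$$
If $s=|\{f>\lambda\}|>0$, then $\lambda\le G(s)$, and the inequality follows.

**Part (b): sharpness.** Let $g=C_p$ on $(0,1)$ and $g(t)=(C_p/p')\,t^{-1/p}$ for $t\ge1$. Then $g$ is nonincreasing and $G(t)=C_p\min(1,t^{-1/p})$. The quantity (4.1) vanishes for $t\le1$. For $t>1$ it is at most
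$$2C_p\,t^{1/p'}\max_{0<y<1}\big(y^{1/p'}-y\big)=2C_p\,t^{1/p'}\,\frac{(p-1)^{p-1}}{p^p}=t^{1/p'}.$$
Thus $A(g)\le1$.

For small $\delta>0$, Proposition 2.1 and (1.2) give a compactly supported $f\sim(g-\delta)_+$ with $\|f\|_{JN_p(\mathbb R)}\le1+\delta$. On a sufficiently long interval $I$ containing the support, $\langle f\rangle_I<\delta$. Hence
$$|\{x\in I:f-\langle f\rangle_I>C_p-2\delta\}|\ge1.$$
The inequality is invariant under affine changes of variable. So on any interval the best constant is at least $(C_p-2\delta)/(1+\delta)$. Let $\delta\to0$. ∎

## 5. The upper bounds in Theorem C

By scaling we take $Q_0=(0,1)^d$, and we abbreviate $\|f\|=\|f\|_{JN_p(Q_0)}$. Let $\mathcal D(R)$ denote the open dyadic subcubes of a cube $R$.

Call an interval $I\subset(0,1)$ *admissible* if its length is $2^{-k}$ for an integer $k\ge0$. For such $I$, let $\mathcal Q(I)$ consist of the cubes $I\times Q'$, where $Q'$ is a dyadic subcube of $(0,1)^{d-1}$ of side $|I|$. When $d=1$, $\mathcal Q(I)=\{I\}$.

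### 5.1. A Hardy inequality

The $JN_p$ norm is defined by disjoint cubes, but it also controls all the nested cubes along a hyperplane. The proof uses chains of Whitney cubes, in the spirit of [6].

**Lemma 5.1.** *For every cube $R$ and every hyperplane $\Pi=\{x_i=a\}$,*
$$\sum_{Q\in\mathcal D(R),\ \overline Q\cap\Pi\ne\emptyset}|Q|\,\big\langle|f-\langle f\rangle_R|\big\rangle_Q^p\lesssim\|f\|_{JN_p(R)}^p.$$

*Proof.* Assume $R=Q_0$, $i=1$, $0\le a\le1$ and $\|f\|=1$. Put $u=|f-\langle f\rangle_{Q_0}|$, so that $\langle u\rangle_{Q_0}\le1$ and $\|u\|\le2$. For admissible $I$, set
$$b(I)=\Big(\sum_{Q\in\mathcal Q(I)}|Q|\langle u\rangle_Q^p\Big)^{1/p},\qquad\omega(I)=\Big(\sum_{Q\in\mathcal Q(I)}w_u(Q)\Big)^{1/p}.$$
The sum of $\omega(I)^p$ over any disjoint family of admissible intervals is at most $2^p$.

Let $I\subset K$ be admissible with $|K|\le4|I|$. Each $Q\in\mathcal Q(I)$ lies in one $\hat Q\in\mathcal Q(K)$, and $|\langle u\rangle_Q-\langle u\rangle_{\hat Q}|\le4^d\operatorname{osc}(u,\hat Q)$. The cubes $Q$ inside $\hat Q$ fill the fraction $|I|/|K|$ of it. By Minkowski's inequality,
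$$\Big||I|^{-1/p}b(I)-|K|^{-1/p}b(K)\Big|\le4^d|K|^{-1/p}\omega(K).\tag{5.1}$$
Doubling $I$ repeatedly inside $(0,1)$ and summing a geometric series, we get
$$b(I)\lesssim1\quad\text{for every admissible }I.\tag{5.2}$$

Suppose $a<1$, and let $m\ge0$ be the least integer with $a+2^{-m}\le1$. Put
$$W_m=(1-2^{-m},1),\qquad W_j=(a+2^{-j},a+2^{1-j})\quad(j>m).$$
Then $|W_j|=2^{-j}$, and these intervals cover $(a,1)$ up to a null set.

For $j\ge m+2$, the admissible interval $K_j=(a+\frac12 2^{-j},a+\frac52 2^{-j})$ contains $W_j$ and $W_{j+1}$. Two applications of (5.1) give
$$b(W_{j+1})\le2^{-1/p}b(W_j)+C\omega(K_j).$$
The intervals $K_j$ with $j$ in a fixed residue class modulo $3$ are disjoint, so $\sum_j\omega(K_j)^p\lesssim1$. Iterate the recursion, use (5.2) for the first three terms, and apply Young's convolution inequality. The result is $\sum_jb(W_j)^p\lesssim1$.

If $a>0$, make the symmetric construction to the left of $a$. Let $\mathcal W$ be the family of all these intervals from both sides. It has at most two members of each length, and $\sum_{W\in\mathcal W}b(W)^p\lesssim1$.

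Now let $I$ be a dyadic interval with $a\in\overline I$. Up to a null set, $I$ is covered by those $W\in\mathcal W$ with $|W|\le|I|$. Thus for $I\times Q'\in\mathcal Q(I)$,
$$\langle u\rangle_{I\times Q'}\le\sum_{|W|\le|I|}\frac{|W|}{|I|}\langle u\rangle_{W\times Q'}.$$
Jensen's inequality gives $\sum_{Q'}|W\times Q'|\langle u\rangle_{W\times Q'}^p\le b(W)^p$. Therefore
$$b(I)\le\sum_{|W|\le|I|}\Big(\frac{|W|}{|I|}\Big)^{1/p'}b(W).$$
There are at most two such $I$ of each length. Young's inequality now gives $\sum_Ib(I)^p\lesssim1$, which is the claim. ∎

Call a family of dyadic intervals *unbranched* if no member contains two disjoint members.

**Lemma 5.2.**

(i) *If $\mathcal F\subset\mathcal D((0,1))$ is unbranched, then $\sum_{I\in\mathcal F}\sum_{Q\in\mathcal Q(I)}w_f(Q)\lesssim\|f\|^p$.*

(ii) *The cubes $Q\in\mathcal D(Q_0)$ that meet at least one of $n$ given hyperplanes of the form $\{x_i=a\}$ satisfy $\sum_Q w_f(Q)\lesssim\log(2n)\,\|f\|^p$.*

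*Proof.* (i) The maximal members $K$ of $\mathcal F$ are disjoint. The members inside a given $K$ are nested, so their closures have a common point $a$. Apply Lemma 5.1 to each $R\in\mathcal Q(K)$ and the hyperplane $\{x_1=a\}$, using
$$w_f(Q)\le2^p|Q|\big\langle|f-\langle f\rangle_R|\big\rangle_Q^p.$$
Then sum over $R$ and $K$ by superadditivity.

(ii) Treat the $d$ directions separately. We may then assume that the hyperplanes are $\{x_1=a\}$ with $a\in S$ and $\#S\le n$. For each integer $0\le j\le\log_2n$, the dyadic intervals $I$ with $2^j\le\#(I\cap S)<2^{j+1}$ form an unbranched family. Apply (i) to each of these families. ∎

### 5.2. A stopping-time estimate

The following is a form of the classical Calderón–Zygmund argument. Let $0\le u\in L^1(Q_0)$ be nonzero, and put $\lambda_k=(2^d+1)^k\langle u\rangle_{Q_0}$ for $k\ge0$. Let $\mathcal S_k$ be the family of maximal dyadic cubes with $\langle u\rangle_Q>\lambda_k$. These satisfy $\langle u\rangle_Q\le2^d\lambda_k$, so no cube belongs to two of the families. Let $\mathcal T_k$ consist of the members of $\mathcal S_k$ that contain a member of $\mathcal S_{k+1}$.

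**Lemma 5.3.** *We have*
$$\int_{Q_0}u^p\lesssim\langle u\rangle_{Q_0}^p+\sum_{k\ge0}\sum_{Q\in\mathcal T_k}w_u(Q).$$

*Proof.* Put $\Omega_k=\bigcup\mathcal S_k$, $x_k=\lambda_k^p|\Omega_k|$ and $y_k=\sum_{Q\in\mathcal T_k}w_u(Q)$. Since $u\le\lambda_k$ a.e. outside $\Omega_k$, we have $\int u^p\lesssim\lambda_0^p+\sum_kx_k$.

Each $P\in\mathcal S_{k+1}$ lies in some $Q\in\mathcal T_k$, and $\langle u\rangle_P-\langle u\rangle_Q>\lambda_k$. Hence
$$\lambda_k|\Omega_{k+1}|\le\sum_{Q\in\mathcal T_k}\int_Q|u-\langle u\rangle_Q|\le y_k^{1/p}|\Omega_k|^{1/p'}.$$
It follows that
$$x_{k+1}\le(2^d+1)^py_k^{1/p}x_k^{1/p'}\le\tfrac12x_k+Cy_k.$$
Sum over $k\le K$, absorb the terms $\frac12x_k$, and let $K\to\infty$. Since $x_0\le\lambda_0^p$, the lemma follows. ∎

### 5.3. The estimate in Theorem C(a)

We have $\|h\|_{p,q}^q\le\|h\|_{p,\infty}^{q-p}\|h\|_p^p$. By (K1), it therefore suffices to treat $q=p$.

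**One box.** Assume that $f$ is nonincreasing in every variable and $\langle f\rangle_{Q_0}=0$. Given $x\in Q_0$, let $x_i$ be its smallest coordinate, and choose $k\ge0$ with $2^{-k-1}<x_i\le2^{-k}$. The cube $R=x-(0,2^{-k-1})^d$ lies in $Q_0\cap\{y_i<2^{-k}\}$, and monotonicity gives $f(x)\le\langle|f|\rangle_R$.

The cube $R$ meets at most $2^d$ dyadic cubes $Q$ of side $2^{-k}$. Each of them touches the face $\{y_i=0\}$ and satisfies $x\in3Q$, where $3Q$ is the concentric triple. Thus
$$f_+^p\lesssim\sum_{Q\in\mathcal D(Q_0),\ \overline Q\cap\partial Q_0\ne\emptyset}\langle|f|\rangle_Q^p\,1_{3Q}.$$
Integrating and applying Lemma 5.1 to each face gives $\|f_+\|_p\lesssim\|f\|$. The same argument for $-f(1-x_1,\dots,1-x_d)$ bounds $\|f_-\|_p$.

**$N$ boxes.** The faces of the boxes lie in at most $2dN$ hyperplanes. Let $\mathcal G$ be the family of dyadic cubes that meet one of these hyperplanes. The maximal dyadic cubes $L\notin\mathcal G$ partition $Q_0$ up to a null set, and each lies in one box. Put $F=\sum_L\langle f\rangle_L1_L$. By the case of one box,
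$$\|f-F\|_p^p\lesssim\sum_L\|f\|_{JN_p(L)}^p\le\|f\|^p.$$

If $Q\in\mathcal G$, then $Q$ is a union of cubes $L$ up to a null set, so $w_F(Q)\le w_f(Q)$. For all other dyadic cubes, $w_F(Q)=0$. Apply Lemma 5.3 to $u=|F-\langle f\rangle_{Q_0}|$, and then Lemma 5.2(ii):
$$\|F-\langle f\rangle_{Q_0}\|_p^p\lesssim\sum_{Q\in\mathcal D(Q_0)}w_F(Q)\le\sum_{Q\in\mathcal G}w_f(Q)\lesssim\log(2N)\,\|f\|^p.\qquad∎$$

### 5.4. The estimate in Theorem C(b)

By symmetry it suffices to estimate $u=(f-\langle f\rangle_{Q_0})_+$, which we may assume is nonzero. We use the families $\mathcal T_k$ of §5.2.

If $Q\in\mathcal T_k$, then both $\{u>\lambda_{k+1}\}$ and its complement have positive measure in $Q$. So $Q$ contains an endpoint of one of the at most $N$ intervals forming that set. Hence
$$\#\mathcal T_k\le2N.\tag{5.3}$$

We sort these intervals by their Horton–Strahler order. Let $\mathcal R_1=\bigcup_k\mathcal T_k$, and let $\mathcal R_{j+1}$ consist of the members of $\mathcal R_1$ that contain two disjoint members of $\mathcal R_j$. The families $\mathcal R_j$ decrease, and each $\mathcal R_j\setminus\mathcal R_{j+1}$ is unbranched.

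We claim that every $Q\in\mathcal R_j$ contains $j$ members of a single family $\mathcal T_l$. This is clear for $j=1$. Assume it for $j$, and let $Q\in\mathcal R_{j+1}\cap\mathcal T_k$ contain disjoint $Q_1,Q_2\in\mathcal R_j$. Then $Q_i$ contains $j$ members of some $\mathcal T_{l_i}$, and we may assume $k<l_1\le l_2$.

A member of $\mathcal T_{l_2}$ inside $Q_2$ lies in some $P\in\mathcal T_{l_1}$. We have $P\subset Q$ because $l_1>k$, and $P\not\subset Q_1$ because $P$ meets $Q_2$. So $Q$ contains $j+1$ members of $\mathcal T_{l_1}$, which proves the claim.

By (5.3), $\mathcal R_{2N+1}$ is empty. Thus $\mathcal R_1$ is a union of $2N$ unbranched families. Lemmas 5.3 and 5.2(i), together with (1.2), give $\int u^p\lesssim N\|f\|^p$. ∎

## 6. Cantor functions and sharpness in Theorem C

Let $\sigma,\tau$ denote finite words in the letters $0,1$. Write $|\sigma|$ for the length, and $\sigma\preceq\tau$ if $\sigma$ is a prefix of $\tau$.

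Put $B_\emptyset=[0,1]$. Given $B_\sigma$, choose closed subintervals $B_{\sigma0}$ and $B_{\sigma1}$ containing its left and right endpoint respectively. Their lengths may be any numbers in $(0,|B_\sigma|/4]$. Let $\mu$ be the probability measure with $\mu(B_\sigma)=2^{-|\sigma|}$, and define
$$h_\sigma=\Big(\frac{\mu(B_\sigma)}{|B_\sigma|}\Big)^{1/p},\qquad F_n=\sum_{|\sigma|<n}h_\sigma1_{B_\sigma}\qquad(1\le n\le\infty).$$
Note that $h_{\sigma0},h_{\sigma1}\ge2^{1/p}h_\sigma$.

**Lemma 6.1.** *We have $\|F_n\|_1+\|F_n\|_{JN_p(\mathbb R)}\lesssim1$, uniformly in $n$ and in the choice of lengths.*

*Proof.* Summing by generations,
$$\sum_{\tau\succeq\sigma}h_\tau|B_\tau|\le\mu(B_\sigma)^{1/p}|B_\sigma|^{1/p'}\sum_{j\ge0}2^j2^{-j/p}4^{-j/p'}\lesssim\mu(B_\sigma)^{1/p}|B_\sigma|^{1/p'}.\tag{6.1}$$
This gives the $L^1$ bound.

It remains to show that $w_{F_n}(J)\lesssim\mu(J)$ for every bounded open interval $J$. If $J$ contains no endpoint of $B_\tau$, then $1_{B_\tau}$ is constant on $J$. So it suffices to prove
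$$\sum_\tau h_\tau|B_\tau\cap J|\lesssim\mu(J)^{1/p}|J|^{1/p'},\tag{6.2}$$
where the sum is over those $\tau$ for which $J$ contains an endpoint of $B_\tau$.

For the terms with $B_\tau\subset J$, apply (6.1) to the maximal such intervals and use Hölder's inequality.

Next consider the words $\tau$ for which $J$ contains only the left endpoint of $B_\tau$. These intervals all contain the right endpoint of $J$, so there is at most one in each generation. For such $\tau$, let $j\ge1$ be least with $B_{\tau0^j}\subset J$. Put $\rho=\tau0^{j-1}$ and $l=|\tau|+j$. Then $B_\tau\cap J\subset B_\rho$ and $2^{-l}\le\mu(J)$. Hence
$$h_\tau|B_\tau\cap J|\le2^{-(j-1)/p}h_\rho|B_\rho|^{1/p}|J|^{1/p'}=2^{-(j-1)/p}\,2^{-(l-1)/p}\,|J|^{1/p'}.$$
The pair $(j,l)$ determines $\tau$. Summing over $j\ge1$ and over all $l$ with $2^{-l}\le\mu(J)$ gives the bound in (6.2). Right endpoints are treated symmetrically. ∎

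For example, take $|B_\sigma|=4^{-|\sigma|}$. Then $F_\infty=\sum_k2^{k/p}1_{\mathcal C_k}$, where $\mathcal C_k$ is the $k$th stage of the middle-half Cantor set. This is an explicit member of $JN_p$ whose decreasing rearrangement is comparable to $t^{-1/p}$ on $(0,1)$.

**Sharpness of C(a).** Take $|B_\sigma|=4^{-|\sigma|}$. The function $F_n$ is constant on each of $2^n-1$ intervals partitioning $(0,1)$. For every $k<n$ it is at least $2^{k/p}$ on a set of measure $2^{-k}$, so $\|F_n\|_{p,q}\gtrsim n^{1/q}$. Its mean and its $JN_p$ norm are bounded. By (K2), the function $F_n(x_1)$ shows that the factor $(\log2N)^{1/q}$ is optimal in every dimension.

**Sharpness of C(b).** Order the words of length less than $n$ lexicographically, with each word preceding its extensions. The values of $F_n$ on $[0,1]$ are the numbers $z_\sigma=\sum_{\tau\preceq\sigma}h_\tau$. Choose the lengths $|B_\sigma|$ successively in this order, so small that $z_\sigma$ is strictly increasing.

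If $\sigma$ is the first word with $z_\sigma>\lambda$, then in $[0,1]$,
$$\{F_n>\lambda\}=B_\sigma\cup\bigcup_{\tau:\ \tau0\preceq\sigma}B_{\tau1}.$$
This is a union of at most $n$ intervals. The same holds for $\{F_n\ge\lambda\}$, so the hypothesis of C(b) holds with $N=n+1$. On the other hand,
$$\|F_n\|_p^p\ge\sum_{|\sigma|<n}h_\sigma^p|B_\sigma|=n.$$
By Lemma 6.1, the factor $N^{1/p}$ is optimal. This completes the proof of Theorem C. ∎

## 7. Proof of Theorem D

**Part (a): the estimate.** The spaces $L^{q,r}$ increase with $r$, so assume $p<r<q$. Let $\|f\|_{JN_p(\mathbb R^d)}=1$ and $u=|f|$. For the standard dyadic cubes of $\mathbb R^d$, put
$$\omega_Q=w_u(Q)^{1/p},\qquad\beta_Q=|Q|^{1/p}\langle u\rangle_Q.$$

Any $n$ dyadic cubes lie in at most $2^d$ larger dyadic cubes, and they are all met by some $n$ hyperplanes $\{x_1=a\}$. By Lemma 5.2(ii), the sum of $\omega_Q^p$ over these cubes is at most $C\log2n$. So in any finite family, the $n$th largest $\omega_Q^p$ is at most $Cn^{-1}\log2n$. Since $r>p$, this gives $\|\omega\|_{\ell^r}\lesssim1$.

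Let $Q^{(j)}$ be the $j$th dyadic ancestor of $Q$. Since $u\in L^{p,\infty}$, we have $\langle u\rangle_{Q^{(j)}}\to0$. Telescoping gives
$$\beta_Q\le2^d\sum_{j\ge1}2^{-jd/p}\omega_{Q^{(j)}}.$$
Every cube is the $j$th ancestor of $2^{jd}$ cubes. Hence
$$\|\beta\|_{\ell^r}\le2^d\sum_{j\ge1}2^{-jd(1/p-1/r)}\|\omega\|_{\ell^r}\lesssim1.$$

For $x\neq y$, consider the dyadic cube containing $y$ whose side length $\ell(Q)$ lies in $(|x-y|,2|x-y|]$. Its triple contains $x$. Therefore
$$|\mathcal I_\alpha f|\lesssim\Phi:=\sum_{k\in\mathbb Z}\Phi_k,\qquad\Phi_k=\sum_{\ell(Q)=2^{-k}}\beta_Q|Q|^{-1/q}1_{3Q}.$$
With $c_k=\big(\sum_{\ell(Q)=2^{-k}}\beta_Q^r\big)^{1/r}$, we have
$$\|\Phi_k\|_\infty\lesssim2^{kd/q}c_k,\qquad\|\Phi_k\|_r\lesssim2^{-kd(1/r-1/q)}c_k.$$
Use the first bound for $k\le n$, and the second with Chebyshev's inequality for $k>n$:
$$2^{-nd/q}\,\Phi^*(2^{-nd})\lesssim\sum_{k\le n}2^{-(n-k)d/q}c_k+\sum_{k>n}2^{-(k-n)d(1/r-1/q)}c_k.$$
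The $\ell^r(\mathbb Z)$ norm of the left side is comparable to $\|\Phi\|_{q,r}$. By Young's inequality, $\|\Phi\|_{q,r}\lesssim\|\beta\|_{\ell^r}\lesssim1$.

**Part (a): failure at $r=p$ for $d=1$.** In §6, choose all the lengths $|B_\sigma|$ to be distinct powers of $2$. Then $F_\infty\in JN_p(\mathbb R)\cap L^{p,\infty}$, by Lemma 6.1 and (K1). On $B_\sigma$,
$$\mathcal I_\alpha F_\infty\ge h_\sigma|B_\sigma|^\alpha=\mu(B_\sigma)^{1/p}|B_\sigma|^{-1/q}.$$
Integrating the rearrangement over the disjoint ranges $|B_\sigma|/2<t<|B_\sigma|$ gives
$$\|\mathcal I_\alpha F_\infty\|_{q,p}^p\gtrsim\sum_\sigma\mu(B_\sigma)=\infty.$$

**Part (b).** Take $|B_\sigma|=4^{-|\sigma|}$ and $f=F_\infty$. Then $f\in L^s$ for $1<s<p$, so $Hf(x)=\mathrm{p.v.}\int f(y)(x-y)^{-1}dy$ is defined almost everywhere.

Fix $\sigma$ with $|\sigma|=n$. Let $\Gamma_\sigma=(a,a+\frac124^{-n})$ be the gap between $B_{\sigma0}$ and $B_{\sigma1}$. Split $f=f_1+f_2$, where $f_1=\sum_{\tau\preceq\sigma}h_\tau1_{B_\tau}$. The jumps of $f_1$ have total size at most $C2^{n/p}$ and lie at distance at least $4^{-n-1}$ from $\Gamma_\sigma$. Hence
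$$|(Hf_1)'|\le C2^{n/p}4^n\quad\text{on }\Gamma_\sigma.$$

The function $f_2$ is nonnegative and vanishes on $\Gamma_\sigma$. For $j\ge1$, it is at least $2^{(n+j)/p}$ on $B_{\sigma01^{j-1}}=[a-4^{-n-j},a]$. Thus for $x\in J_\sigma:=(a,a+4^{-n-j})$,
$$(Hf_2)'(x)=-\int\frac{f_2(y)}{(x-y)^2}\,dy\le-2^{(n+j)/p}\,4^{n+j-1}.$$

Fix $j=j(p)$ so large that $(Hf)'\le-2^{n/p}4^n$ on $J_\sigma$. Then $\operatorname{osc}(Hf,J_\sigma)\gtrsim2^{n/p}$, and so $w_{Hf}(J_\sigma)\gtrsim2^{-n}$. The intervals $J_\sigma$ lie in distinct gaps and are therefore disjoint. Since $\sum_\sigma2^{-|\sigma|}=\infty$, we conclude that $Hf\notin JN_p(\mathbb R)$. ∎
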